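\documentclass[letterpaper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\spa}{\mathrm{Span}}
\newcommand{\Win}{W_{\mathrm{in}}}
\newcommand{\firstfit}{\textsc{FirstFit}\xspace}
\newcommand{\nextfit}{\textsc{NextFit}\xspace}
\newcommand{\Shared}{\textsc{Shared}\xspace}
\newcommand{\Short}{\textsc{Short}\xspace}
\newcommand{\Mobile}{\textsc{Mobile}\xspace}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}

\title{Migrations and Clairvoyance in Dynamic Bin Packing:\\ The Complete Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

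\begin{document}

\maketitle

\begin{abstract}
In \emph{Dynamic Bin Packing}, items come and go online, and an algorithm pays for the total time that its bins are open. Two resources are known to help. If durations are revealed on arrival, the best deterministic competitive ratio is $\Theta(\sqrt{\log \mu})$, where $\mu$ is the largest duration divided by the smallest. If instead an $\alpha$ fraction of the items may be migrated, Mellou, Molinaro and Zhou showed that the best ratio is about $1/\alpha$. We ask what the two resources achieve together.

Our main result is that the optimal ratio drops to $\Theta(\sqrt{\log(1/\alpha)})$, however large $\mu$ is. The algorithm is deterministic, and it works even when each item has its own arbitrary migration cost. The lower bound holds for randomized algorithms and items of equal size and cost. It also gives an $\Omega(\sqrt{\log\mu})$ bound for randomized clairvoyant algorithms without migrations, a case that had remained open.

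More generally, if durations are known up to a factor $\eta\le\mu$, we prove that the optimal ratio is
\[
\Theta\Big(\min\Big\{\tfrac1\alpha,\ \eta+\sqrt{\eta\,\log\min\{\mu,\tfrac1\alpha\}}\Big\}\Big).
\]
The known tight orders of growth for this problem are boundary cases of this formula. Finally, we determine the optimal ratio when migrations are unlimited but each one delays the migrated item.
\end{abstract}

\section{Introduction}

We consider online \emph{dynamic bin packing} with the objective of minimizing active time, a standard model for placing virtual machines on servers~\cite{LTC14,TLRC16,RT16,AV19,BFMMN21,MMZ24}. Item $i=1,\dots,n$ has an \emph{arrival time} $a_i$, a \emph{size} $s_i\in(0,1]$ and a \emph{duration} $d_i\in[1,\mu]$. It must be kept in a bin of capacity $1$ during $[a_i,a_i+d_i)$. Items are presented one by one, also when their arrival times coincide, and each must be placed before the next is seen. A bin is \emph{open} while it is nonempty, and the \emph{cost} of an algorithm is the integral over time of the number of open bins. The benchmark $\OPT$ uses an optimal packing of the current items at every moment.

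Without further help, the best competitive ratio is $\Theta(\mu)$~\cite{LTC14,TLRC16}. A cloud provider has two ways to do better, and each has its own line of work.

The first is \emph{information}, since lifetimes can be predicted from past workloads~\cite{Cortez17}. In the \emph{clairvoyant} model, $d_i$ is revealed on arrival. Azar and Vainstein~\cite{AV19} proved that the best deterministic ratio is then $\Theta(\sqrt{\log\mu})$, and Liu and Tang~\cite{LT22,LT24} extended this to inexact predictions. Thus even perfect information leaves a ratio that grows with $\mu$.

The second is \emph{migration}, that is, moving a running item to another bin. A constant number of migrations per item gives a constant ratio~\cite{FFGGKRW18}, but migrations disturb users, and one would like to move only a small fraction of the items. Mellou, Molinaro and Zhou~\cite{MMZ24} initiated the study of this regime. With unknown durations and $O(\alpha n)$ migrations, they obtained ratio $1/\alpha$ up to an additive logarithmic number of bins, and they proved a lower bound of $\Omega(1/\alpha)$. Thus every halving of the migration budget doubles the ratio.

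Neither resource is satisfactory alone, and a provider has both. To our knowledge, no algorithm using both was known to beat the better of the two guarantees above. This is our main question.

\begin{quote}
\emph{How well can one pack when durations are known, exactly or approximately, and only a small fraction of the items may be migrated?}
\end{quote}

A tight answer must include the case of no migrations, where a basic gap remained. The adversary of~\cite{AV19} watches the state of the algorithm, and it is pointed out in~\cite{MMZ24} that no corresponding lower bound was known for randomized algorithms.

\begin{quote}
\emph{Can a randomized clairvoyant algorithm beat $\sqrt{\log\mu}$ without migrations?}
\end{quote}

\subsection{Our Results}

We answer both questions up to constant factors. Our algorithms work in the general cost model of~\cite{FFGGKRW18}. Item $i$ arrives with a \emph{weight} $w_i>0$, and each migration of $i$ costs $w_i$. Migrations may be made at any time, and several items may move at once. An algorithm has \emph{budget $\alpha$} if, on every instance, its (expected) total migration cost is at most $\alpha W$, where $W=\sum_i w_i$. Taking $w_i=1$ allows $\alpha n$ migrations, and taking $w_i=s_i$ allows migrating an $\alpha$ fraction of the total size. These are the unit-cost and size-cost models of~\cite{MMZ24}. Randomized algorithms face an oblivious adversary. Logarithms are in base $2$, and all hidden constants are absolute.

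\medskip
\noindent\textbf{Known durations.} Our main result is that clairvoyance improves the dependence on the budget exponentially.

\begin{thm}\label{thm:clair}
For every $\alpha\in(0,\frac12]$, there is a deterministic clairvoyant algorithm that has budget $\alpha$ for arbitrary weights and is $O(\sqrt{\log(1/\alpha)})$-competitive. It does not need to know $\mu$. If $\mu\ge1/\alpha$, every randomized clairvoyant algorithm with budget $\alpha$ has competitive ratio $\Omega(\sqrt{\log(1/\alpha)})$, even when all items have the same size and weight.
\end{thm}

In other words, to be $r$-competitive for large $r$ one must migrate a $\Theta(1/r)$ fraction of the items when durations are unknown, and only a $2^{-\Theta(r^2)}$ fraction when they are known.

\medskip
\noindent\textbf{Approximately known durations.} The improvement does not depend on exact information. Suppose that item $i$ arrives with an \emph{estimate} $p_i$ such that
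\[
1\le p_i\le d_i\le \eta\, p_i ,
\]
where $\eta\in[1,\mu]$. The case $\eta=1$ is the clairvoyant model. The case $\eta=\mu$ is the non-clairvoyant model, because $p_i=1$ is then always a valid estimate. We treat $\eta$ as a promise known to the algorithm, and make no claim for inputs that violate it.

\begin{thm}\label{thm:tradeoff}
Let $\alpha\in[0,\frac12]$, $\mu\ge2$ and $\eta\in[1,\mu]$ be given. With the convention $1/0=\infty$, the optimal competitive ratio of algorithms with budget $\alpha$ is
\[
\Theta\Big(\min\Big\{\tfrac1\alpha,\ \eta+\sqrt{\eta\,\log\min\{\mu,\tfrac1\alpha\}}\Big\}\Big).
\]
The upper bound is attained by a deterministic algorithm, for arbitrary weights. The lower bound holds for randomized algorithms, even when all items have the same size and weight.
\end{thm}

The theorem relates to earlier work as follows.
\begin{itemize}
\item \textbf{(New)} For $\alpha>1/\mu$ and $\eta<1/\alpha$, the ratio is $\Theta(\eta+\sqrt{\eta\log(1/\alpha)})$. A budget of $\alpha$ has the same effect as reducing $\mu$ to $1/\alpha$.
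\item \textbf{(From~\cite{AV19,LT24}; new for randomized algorithms)} For $\alpha=0$, the ratio is $\Theta(\eta+\sqrt{\eta\log\mu})$. The two-sided prediction error $\epsilon$ of~\cite{LT24} corresponds to $\eta=\epsilon^2$.
\item \textbf{(From~\cite{MMZ24})} For $\eta=\mu$, the ratio is $\Theta(\min\{\mu,1/\alpha\})$. At the price of a constant factor, our version allows arbitrary weights and has no additive term.
\end{itemize}

The second item answers our second question. We also obtain the optimal ratio without migrations as a function of the number of items.

\begin{cor}\label{cor:nomig}
Without migrations, the optimal competitive ratio of clairvoyant algorithms, deterministic or randomized, is $\Theta(\sqrt{\log\mu})$. On instances with at most $n\ge2$ items and unrestricted $\mu$, it is $\Theta(\sqrt{\log n})$.
\end{cor}

The main upper bound comes from a finer guarantee. Let $\vol=\sum_i s_id_i$ be the \emph{volume} of the instance, and let $\spa$ be the total time during which some item is present. An optimal packing has at most one bin that is at most half full, so
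\begin{equation}\label{eq:opt}
\max\{\vol,\spa\}\le\OPT\le2\,\vol+\spa .
\end{equation}

\begin{thm}\label{thm:main}
For every $\alpha\in(0,\frac12]$ and $\theta\in(0,1]$, there is a deterministic algorithm, depending only on $\alpha$ and $\theta$, with the following property. Whenever $\eta\le1/\alpha$, it has budget $\alpha$ for arbitrary weights and its cost is
\[
O(\eta/\theta)\cdot\vol+O\big(1+\theta\log(1/\alpha)\big)\cdot\spa .
\]
\end{thm}

For example, take $\theta=1$ and estimates that are correct up to a constant factor. The algorithm is then within a constant factor of $\OPT$, apart from $O(\log(1/\alpha))$ extra bins on average.

\medskip
\noindent\textbf{Migration delays.} In a second model, introduced in~\cite{MMZ24}, there is no budget, but each migration lengthens the stay of the migrated item by a known amount $C$. The benchmark $\OPT$ suffers no delays. With unknown durations, the optimal ratio is $\Theta(\min\{\sqrt C,\mu\})$~\cite{MMZ24}. Information gives an exponential improvement here as well.

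\begin{thm}\label{thm:delay}
Let $C\ge2$, $\mu\ge2$ and $\eta\in[1,\mu]$ be given. The optimal competitive ratio with migration delay $C$, for deterministic and for randomized algorithms, is
\[
\Theta\Big(\min\Big\{\sqrt C,\ \eta+\sqrt{\eta\,\log\min\{\mu,C\}}\Big\}\Big).
\]
\end{thm}

\subsection{Technical Overview}

We describe the ideas for $\eta=1$.

\medskip
\noindent\textbf{The lower bound (Section~\ref{sec:lb}).} The adversary of~\cite{AV19} releases bursts of items with doubling durations, and it stops a burst when it sees that many bins are open. We use the same bursts and stop them at random. Items have size $1/k$, a full burst has $k^2$ items, and the item of duration $2^j$ appears with probability $2^{-j}/k$. Then $\OPT$ uses $O(1)$ bins on average. An algorithm with fewer than $k/2$ open bins has room for only half of a full burst. Each of the other items would open or prolong a new bin, at an expected cost of $\Omega(1/k)$. So the algorithm pays $\Omega(k)$ per unit of time in either case. The instance has only $2^{O(k^2)}$ items, which makes a budget of $2^{-\Theta(k^2)}$ useless.

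\medskip
\noindent\textbf{A window of durations (Sections~\ref{sec:tools} and~\ref{sec:alg}).} Following~\cite{AV19}, we first give separate bins to items that meet many others of similar duration. This costs $O(\vol/\theta)$. Among the remaining items, those with duration in $[2^j,2^{j+1})$ have total size at most $\theta$ at any time. Summing over $j$ gives $\theta\log\mu$, and we want to replace $\mu$ by $1/\alpha$.

Suppose that weights equal sizes and that we know the average duration $\bar d=\vol/\sum_is_i$. By Markov's inequality, the items longer than $\bar d/\alpha$ carry at most an $\alpha$ fraction of the weight, so we can migrate them freely. The items much shorter than $\bar d$ carry little volume, so we can pack them wastefully. What remains is a window of durations of ratio $\mathrm{poly}(1/\alpha)$, whose items have total size $O(\theta\log(1/\alpha))$. Since $\bar d$ is unknown, we let the window move up and down in phases.

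\medskip
\noindent\textbf{Different weights.} The main difficulty appears when weights are not proportional to sizes, which is already the case in the unit-cost model. The right window for an item now depends on its \emph{density} $w_i/s_i$. We divide the items into density classes, each with its own window. The number of classes is unbounded, so they cannot have even one bin each. We make them share bins by letting denser items displace much less dense ones. This is cheap provided that each class has a small load in the shared bins.

That condition can fail when a window rises above all its earlier positions. The items of the old window are too expensive to move, and they still fill the space of their class. The class then needs private bins for a limited time, which we call a \emph{lease}. We represent a lease by a point of $\mathbb Z^2$, namely its density class and the logarithm of its length, and we show that each point is used at most three times. If two leases are far apart in $\mathbb Z^2$, then either one is much heavier and pays for migrating the items of the other, or one is much longer and pays for the bins of the other. The leases that nobody pays for are therefore close to each other, and only $O(1)$ of them run at any time.

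\subsection{Additional Related Work}

\noindent\textbf{Active time without migrations.} The objective was introduced for dynamic bin packing by Li, Tang and Cai~\cite{LTC14}, and the clairvoyant model by Ren and Tang~\cite{RT16}. Buchbinder et al.~\cite{BFMMN21} prove bounds that, like Theorem~\ref{thm:main}, separate a multiplicative term from an additive number of bins. Their online bounds depend on $\mu$ unless the total load at all future times is known in advance. Lee and Tang~\cite{LeeTang26} survey the known algorithms and evaluate them on cloud traces.

\medskip
\noindent\textbf{Packing with large migration budgets.} When the migration cost may exceed the total weight, the asymptotic ratio can be brought to $1+\varepsilon$ for size costs~\cite{BJK20}, to about $1.387$ for unit costs, and to about $1.589$ for arbitrary costs~\cite{FFGGKRW18}. The last result keeps small items sorted by density, and we borrow this order in Lemma~\ref{lem:sorted}. Rebuilding an ordered sequence of classes from some point onward, as that lemma does, is also familiar from storage reallocation~\cite{BFFFG17}.

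\medskip
\noindent\textbf{Other objectives.} The original dynamic bin packing problem of Coffman, Garey and Johnson~\cite{CGJ83} minimizes the peak number of open bins. For that objective a constant ratio is possible with neither information nor migrations.

\section{Randomization Does Not Help}\label{sec:lb}

In this section we prove the lower bound of Theorem~\ref{thm:tradeoff}. If an algorithm is $r$-competitive, then $\E\,\cost\le r\cdot\E\,\OPT$ for every random instance, so it suffices to compare these two expectations. The following lemma holds both with and without migration delays.

\begin{lemma}\label{lem:burst}
Let $1\le g\le L$ be integers, and put $k=\lfloor\sqrt{gL}\rfloor$, $H=g2^L$ and $N=gLH$. There is a random instance with at most $N$ items, all of size $1/k$ and weight $1$, with $1\le p_i\le d_i\le\min\{gp_i,H\}$ and $\E\,\OPT\le6H$, on which every randomized online algorithm satisfies
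\begin{equation}\label{eq:burst}
\E\big[\cost\cdot\mathbf 1(\textup{no migration})\big]+NH\cdot\Pr(\textup{some migration})\ \ge\ \frac{kH}{5}.
\end{equation}
Moreover, $H\le2^{2L}$ and $N\le2^{3L}$.
\end{lemma}

\begin{proof}
The last sentence follows from $g\le L\le 2^L$ and $L^3\le4^L$.

Let $q=k/(gL)$, and note that $q\le qk\le1$. For each time $t=0,\dots,H-1$, independently draw $J_t\in\{0,\dots,L\}$ with $\Pr(J_t\ge j)=q2^{-j}$ for $1\le j\le L$. At time $t$, release \emph{batches} $1,\dots,J_t$ in this order. Batch $j$ consists of $g$ items with estimate $2^j$. Each of them is independently \emph{long} with probability $1/g$. A long item has duration $g2^j$, and the others have duration $2^j$.

An item of batch $j$ has expected duration at most $2^{j+1}$. Hence
\[
\E\,\vol\le H\sum_{j=1}^L q2^{-j}\cdot\frac gk\cdot2^{j+1}=2H .
\]
Since $\spa\le2H$, inequality~\eqref{eq:opt} gives $\E\,\OPT\le6H$.

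\begin{claim}\label{claim:nomig}
Every deterministic online algorithm that never migrates has $\E\,\cost\ge kH/5$.
\end{claim}

\begin{proof}
We regard a bin that is reused after becoming empty as a new bin. Let $X_t$ be the number of open bins at time $t$, after the departures and before the arrivals. Departures occur at integer times, so these bins stay open during $[t,t+1)$. Therefore
\begin{equation}\label{eq:old}
\cost\ge\sum_{t=0}^{H-1}X_t .
\end{equation}
Let $Y_{t,j}$ be the number of bins that are opened at time $t$ and receive a long item of batch $j$ at that time. If such a bin receives long items from a set $S$ of batches, it stays open for at least $\max_{j\in S}g2^j\ge\frac12\sum_{j\in S}g2^j$. Therefore
\begin{equation}\label{eq:new}
\cost\ge\frac12\sum_{t=0}^{H-1}\sum_{j=1}^Lg2^j\,Y_{t,j}.
\end{equation}

Fix $t$, and condition on all items released before $t$, including their durations. This determines $X_t$. It also determines where the algorithm would put each item if all $L$ batches were released at time $t$, because the algorithm does not see which items are long. As the algorithm is online, its actual placement is the restriction of this one to the first $J_t$ batches.

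Let $n_j$ be the number of items of batch $j$ that this placement puts into bins opened at time $t$. The older bins have room for at most $kX_t$ items, so $\sum_jn_j\ge gL-kX_t$. If batch $j$ is released and a bin receives $x\le g$ of its items, then one of them is long with probability $1-(1-1/g)^x\ge1-e^{-x/g}\ge x/(2g)$. So the conditional expectation of $Y_{t,j}$ is at least $q2^{-j}n_j/(2g)$. By~\eqref{eq:new} and then~\eqref{eq:old},
\[
\E\,\cost\ \ge\ \frac q4\sum_{t=0}^{H-1}\big(gL-k\,\E X_t\big)\ \ge\ \frac{kH}4-\frac14\,\E\,\cost .
\]
Rearranging proves the claim.
\end{proof}

Now let $\cA$ be any deterministic algorithm. Let $\cA'$ imitate $\cA$ until $\cA$ first migrates, and from then on put each unplaced item into a bin of its own. Then $\cA'$ never migrates. Its cost equals that of $\cA$ when $\cA$ does not migrate, and it is always at most $\sum_id_i\le NH$. Claim~\ref{claim:nomig}, applied to $\cA'$, gives~\eqref{eq:burst} for $\cA$. Averaging over the random bits extends~\eqref{eq:burst} to randomized algorithms.
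\end{proof}

When the estimates are poor, we use the non-clairvoyant instance of~\cite{MMZ24}. Appendix~\ref{app:poor} proves the form that we need.

\begin{lemma}\label{lem:poor}
Let $k$ be an integer with $4\le k\le\eta$. Consider a randomized algorithm that either has budget $\alpha\le1/(4k)$ or is subject to a migration delay $C\ge k^2$. Its competitive ratio is at least $k/20$, even when all items have the same size and weight.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
Let $\Lambda=\log\min\{\mu,1/\alpha\}$.

If $\eta>\Lambda/10$, the claimed bound is $O(\min\{\eta,1/\alpha\})$. Let $k=\lfloor\min\{\eta,1/(4\alpha)\}\rfloor$. If $k\ge4$ we apply Lemma~\ref{lem:poor}. Otherwise the claimed bound is a constant and holds trivially.

If $\eta\le\Lambda/10$, the claimed bound is $O(\sqrt{\eta\Lambda})$. Apply Lemma~\ref{lem:burst} with $g=\lfloor\eta\rfloor$ and $L=\lfloor\Lambda/10\rfloor$. The instance is valid because $g\le\eta$ and $H\le2^{2L}\le\mu$. An algorithm with budget $\alpha$ migrates with probability at most $\alpha N$, and $\alpha N^2\le2^{-10L}2^{6L}\le1/16$. So~\eqref{eq:burst} gives $\E\,\cost\ge kH/5-H/16\ge kH/8$. The competitive ratio is thus at least $k/48=\Omega(\sqrt{\eta\Lambda})$.
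\end{proof}

These bounds are not an effect of small instances. In both cases the proof bounds the expected cost from below by an affine function of the expected number of migrations, for every algorithm. Such bounds add up over independent copies of the instance placed in disjoint time intervals. They therefore persist if the algorithm is allowed an additive constant in its cost and $o(n)$ further migrations.

\section{Three Packing Subroutines}\label{sec:tools}

We now turn to algorithms. Every item larger than $1/4$ gets a bin of its own and is never moved, at a total cost of at most $4\,\vol$. \emph{From now on, all sizes are at most $1/4$.} The \emph{load} of a set of items at a given time is the total size of those that are present.

We use two classical rules. \nextfit adds items to one current bin. When an item does not fit, it \emph{seals} this bin, whose load then exceeds $3/4$, and starts another. It packs items of total size $x$ into at most $2x+1$ bins. \firstfit has a fixed sequence of bins and puts each item into the first one with room. If the load of its items never exceeds $x$, it only uses bins of index at most $2x+1$.

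\subsection{Removing Heavy Items}

The first subroutine adapts the threshold rule of Azar and Vainstein~\cite{AV19}; see also~\cite{LT22,LT24}. Fix $\theta\in(0,1]$. Item $i$ belongs to \emph{octave} $j$ if $p_i\in[2^j,2^{j+1})$. An arriving item is declared \emph{light} if its size plus the current load of the light items of its octave is at most $\theta$. Otherwise it is \emph{heavy}. Thus
\begin{equation}\label{eq:thin}
\text{at all times, the light items of each octave have load at most }\theta .
\end{equation}

\begin{lemma}\label{lem:heavy}
The heavy items can be packed online, without migrations and without knowing $\eta$, at cost at most $15(\eta/\theta)\vol$.
\end{lemma}

\begin{proof}
Fix an octave $j$, let $\vol_j$ be the volume of all its items, and cut time into blocks of length $2^j$. The heavy items of this octave that arrive in one block form a \emph{group}. Each group is packed by \nextfit in its own bins. A nonempty group of total size $x$ uses at most $2x+1$ bins, and each is open for at most $2^j+\eta2^{j+1}\le3\eta2^j$. Since all durations in the octave are at least $2^j$, the terms $2x$ contribute at most $6\eta\vol_j$ in total.

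It remains to count the nonempty groups. If a heavy item arrives at time $t$, the octave has load more than $\theta$ at that time, including the new item. Each item counted in this load is present for at least $2^j$ time within $[t-2^j,t+2^j]$. So the block containing $t$ and its two neighbors carry at least $\theta2^j$ of the volume $\vol_j$. Hence there are at most $3\vol_j/(\theta2^j)$ nonempty groups, and the terms $+1$ contribute at most $9(\eta/\theta)\vol_j$. Summing over $j$ proves the lemma.
\end{proof}

This already handles instances with few octaves, and recovers the bounds of~\cite{AV19,LT24} for known parameters.

\begin{lemma}\label{lem:few}
If the estimates lie in at most $m$ octaves, for a known $m$, there is a deterministic $O(\eta+\sqrt{\eta m})$-competitive algorithm without migrations.
\end{lemma}

\begin{proof}
Pack the heavy items by Lemma~\ref{lem:heavy} and the light items by \firstfit. By~\eqref{eq:thin}, the cost is $O(\eta/\theta)\vol+(2\theta m+1)\spa$. Take $\theta=\min\{1,\sqrt{\eta/m}\}$ and use~\eqref{eq:opt}.
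\end{proof}

\subsection{Sharing Bins among Densities}

A \emph{packer} is an online algorithm that has its own bins, handles insertions and deletions of items, and ignores estimates. An item is deleted when it departs or when we decide to move it elsewhere. We write $\ell$ for the current load of a packer and $\Win$ for the total weight of all insertions into it. Its migration cost counts the moves between its own bins. A packer that always has at most $x\ell+y$ open bins contributes at most $x\,\vol+y\,\spa$ to the cost.

The \emph{density} of item $i$ is $w_i/s_i$. Given a base $Z\ge2$, the item has \emph{class} $c\in\mathbb Z$ if its density lies in $[Z^c,Z^{c+1})$. The next lemma lets any number of classes share bins, as long as each has bounded load.

\begin{lemma}\label{lem:sorted}
Let $Z\ge2$ and $K>0$. There is a packer with the following property. If each class always has load at most $K$ in it, then it has at most $4\ell+8K+4$ open bins at all times, and its migration cost is at most $32(K/Z)\Win$.
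\end{lemma}

\begin{proof}
We pack even and odd classes separately, and describe one of the two copies. Its bins are numbered $1,2,\dots$. To \emph{place} an item of class $c$, put it into the first bin in which the items of classes $\ge c$ have total size at most $1/4$. This rule ignores the lower classes.

Each class $c$ has a counter $z_c$, initially $0$. An insertion or deletion of an item $i$ of class $c_i$ is handled in four steps.
\begin{enumerate}
\item Add $s_i$ to $z_c$ for every $c<c_i$.
\item If some counter is now at least $1/4$, let $c^*$ be the largest class with such a counter. Take out all items of classes $c\le c^*$, and reset $z_c$ to $0$ for all $c\le c^*$.
\item Place or delete item $i$.
\item Place the items that were taken out, in non-increasing order of class.
\end{enumerate}
All counters are below $1/4$ after each update, so $c^*$ is well defined and less than $c_i$.

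Consider an item $x$ of class $c$ after any update. The counter $z_c$ has not been reset since $x$ was last placed. Consequently,
\begin{itemize}
\item[($*$)] since $x$ was last placed, no item of a higher class has been moved, and the insertions and deletions in higher classes have total size less than $1/4$.
\end{itemize}

\emph{Feasibility.} Take a nonempty bin. Let $c$ be its lowest class, and let $x$ be its most recently placed item of class $c$. Just after $x$ was placed, the classes $\ge c$ had total size at most $1/2$ in this bin. By ($*$), less than $1/4$ has been added since. So the bin is not overfull.

\emph{Number of bins.} Suppose that an item $x$ of class $c$ is in bin $m$. When it was placed, the classes $\ge c$ had load at least $(m-1)/4$. Class $c$ contributed at most $K$ to this. By ($*$), the higher classes contributed at most $\ell'+1/4$, where $\ell'$ is the current load of this copy. Thus $m\le4\ell'+4K+2$. Adding the two copies gives the claimed bound.

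\emph{Migration cost.} Let $\Phi=8K\sum_cZ^{c+1}z_c$. The items taken out in Step 2 have weight at most $\sum_{c\le c^*}KZ^{c+1}\le2KZ^{c^*+1}$, and resetting $z_{c^*}$ decreases $\Phi$ by at least this amount. Classes in one copy differ by at least $2$, so Step 1 increases $\Phi$ by at most
\[
8Ks_i\sum_{c\le c_i-2}Z^{c+1}\le16Ks_iZ^{c_i-1}\le16(K/Z)w_i .
\]
Each insertion is matched by at most one deletion, and $\Phi$ is nonnegative and starts at $0$. The bound follows.
\end{proof}

\subsection{Packing without Estimates}

The third subroutine removes the assumption on the loads. It combines Lemma~\ref{lem:sorted} with the rule of~\cite{MMZ24} that a bin is emptied only when it was once nearly full and is now nearly empty.

\begin{lemma}\label{lem:general}
For all $\beta\in(0,\frac14]$ and $B\in(0,1]$, there is a packer that has $O\big(\frac{\ell}{\beta B}+B\log\frac1\beta+1\big)$ open bins at all times and migration cost at most $104\,\beta\,\Win$.
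\end{lemma}

\begin{proof}
Let $Y\ge16$ be the power of two in $[\beta^{-2},2\beta^{-2})$. The \emph{grade} of item $i$ is $\lfloor\log(w_i/s_i)\rfloor$, so a class in base $Y$ consists of $\log Y$ grades. We run an inner packer from Lemma~\ref{lem:sorted}, with base $Y$ and $K=B\log Y$, in which each grade may have load at most $B$. Each grade also has an \emph{annex}, which is a set of bins filled by \nextfit.

A new item goes to the inner packer if this respects the limit $B$, and to the annex of its grade otherwise. After a deletion, we apply the following rules to the grade of the deleted item.
\begin{enumerate}
\item[(i)] If the total load of the grade is below $\beta B$, move all items of its annex to the inner packer and discard the bins of the annex. This respects the limit $B$.
\item[(ii)] Otherwise, if a sealed bin of the annex has load below $\beta$, discard it and add its items to the annex again by \nextfit.
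\end{enumerate}

After each update, every sealed bin has load at least $\beta$, and every grade with a nonempty annex has load at least $\beta B$. So the annexes have at most $\ell/\beta+\ell/(\beta B)$ open bins. The inner packer has at most $4\ell+8B\log Y+4$. This proves the bound on the number of bins.

For the migration cost, fix a grade. Rule (ii) moves size less than $\beta$ out of a bin that has lost size more than $1/2$ through deletions since it was sealed. Rule (i) moves size less than $\beta B$. If it moves anything, then a new item has entered the annex since the rule was last applied. The load of the grade exceeded $B$ at that moment, so size more than $3B/4$ has been deleted since. Altogether, the two rules move at most $2\beta+\frac43\beta\le4\beta$ times the total size inserted in the grade. Densities within a grade differ by less than a factor of $2$, so over all grades the rules cost at most $8\beta\Win$.

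The inner packer therefore receives weight at most $(1+8\beta)\Win\le3\Win$. Since $K/Y\le(\log Y)/Y\le Y^{-1/2}\le\beta$, its migration cost is at most $96\beta\Win$.
\end{proof}

\section{Known Durations Help Exponentially}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}, and then deduce the remaining bounds for the budget model. Lemma~\ref{lem:heavy} takes care of the heavy items, so the algorithm below receives only the light items. These satisfy~\eqref{eq:thin}.

\subsection{Algorithm}

Let $Z\ge\max\{4,\eta\}$ be a power of two. We will choose $Z=\Theta(\alpha^{-2})$ at the end. Classes are taken in base $Z$, and we put
\[
K=1+7\theta\log Z .
\]
The algorithm runs three packers, each common to all classes.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
Packer & Construction & Open bins & Migration cost\\ \hline
\Shared & Lemma~\ref{lem:sorted}, load limit $K+1$ & $O(\ell+K)$ & $O(K/Z)\,\Win$\\
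\Short & Lemma~\ref{lem:general}, $\beta=B=1/Z$ & $O(Z^2\ell+1)$ & $O(1/Z)\,\Win$\\
\Mobile & Lemma~\ref{lem:general}, $\beta=1/4$, $B=1$ & $O(\ell+1)$ & $O(1)\,\Win$
\end{tabular}
\end{center}

\noindent Our task is to respect the load limit of \Shared, while sending little volume to \Short and little weight to \Mobile.

\medskip
\noindent\textbf{Phases.} The arrivals of each class are divided into consecutive \emph{phases}, independently of the other classes. Each phase has a \emph{scale} $u\in\mathbb Z\cup\{-\infty\}$ and is either \emph{shared} or \emph{private}. The first phase of a class starts with its first item, is shared, and has scale $-\infty$. We use the conventions $Z^{-\infty}=0$ and $\log_Z0=-\infty$.

An item $i$ that arrives in a phase of scale $u$ is \emph{short} if $p_i<Z^{u-6}$, and \emph{kept} otherwise. The phase ends at the first of the following events.
\begin{itemize}
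\item \emph{Overflow:} after an arrival, the kept items of the phase have load more than $K$. This counts all of them that have not departed, wherever they are packed.
\item \emph{Completion:} after an arrival that causes no overflow, the items of the phase have total size at least $Z^2$. This counts short and kept items, departed or not.
\item \emph{Timeout:} the phase is private, and time $Z^{u+3}$ has passed since it started.
\end{itemize}
The next phase starts immediately, and its scale is
\begin{equation}\label{eq:scale}
u'=\max\big\{u-1,\ \lceil\log_ZV\rceil\big\},
\end{equation}
where $V$ is the sum of $s_ip_i$ over the items of the phase that just ended. An overflow is a \emph{record} if $u'$ exceeds the scales of all earlier phases of the class. The new phase is private if the old one ended with a record overflow, and it is shared otherwise. Note that the phases depend only on the input, and not on how the items are packed.

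\medskip
\noindent\textbf{Leases.} A shared phase puts its kept items into \Shared. A private phase puts them into bins of its own, which it holds for a limited time. A \emph{lease} at the point $(c,v)\in\mathbb Z^2$ is a time interval of length $Z^{v+3}$ that starts when the lease is issued. A private phase of class $c$ and scale $u$ owns two leases. The first is issued at the point $(c,u)$ when the phase starts. The second is issued at the point $(c,\max\{u,u'\})$ when the phase ends, where $u'$ is given by~\eqref{eq:scale}.

For a lease $e$ at $(c,v)$ and a lease $f$ at $(c',v')$, we say that
\begin{align*}
f\text{ \emph{outweighs} }e&\quad\text{if}\quad c'-c\ge\max\{5,|v'-v|\},\\
f\text{ \emph{outlasts} }e&\quad\text{if}\quad v'-v\ge\max\{5,|c'-c|\}.
\end{align*}
A private phase is \emph{dissolved} as soon as one of its leases is outweighed by any lease issued so far, expired or not. A dissolved phase gives up its bins and uses \Mobile instead. It still ends, and is issued its second lease, by the rules above. The notion of outlasting is used only in the analysis. Algorithm~\ref{alg:main} gives the complete procedure.

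\begin{algorithm}[ht]
\SetAlgoLined
\DontPrintSemicolon
When a light item $i$ arrives, let $P$ be the current phase of its class:\;
\Begin{
If $i$ is short, insert it into \Short.\;
Otherwise, if $P$ is shared, insert $i$ into \Shared.\;
Otherwise, if $P$ is dissolved, insert $i$ into \Mobile.\;
Otherwise, pack $i$ by \firstfit into the bins of $P$.\;
Then end $P$ if it overflows or completes.\;
}
When a phase $P$ of class $c$ ends and the next phase $P'$ starts:\;
\Begin{
If $P$ is private, issue its second lease.\;
If $P'$ is private, issue its first lease.\;
If $P'$ is shared, move all items of class $c$ from \Shared to \Mobile.\;
}
When a private phase is dissolved, or its second lease expires:\;
\Begin{
Move all items in its bins to \Mobile.\;
}
\caption{Packing the light items (parameters $Z$, $\theta$)}\label{alg:main}
\end{algorithm}

\subsection{Analysis}

We begin with some immediate facts. The rules for ending a phase ensure that its items have total size at most $Z^2+1/4\le2Z^2$, and that its kept items always have load at most $K+1$. The items of one class in \Shared all come from the latest shared phase of that class. Hence \Shared respects its load limit. Also, a private phase never has more than $2K+3$ open bins. There are finitely many phases, because each timeout follows an overflow. The first phase of a class contains an item, so all later scales are finite.

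The next lemma describes how the scales evolve.

\begin{lemma}\label{lem:phases}
The phases have the following properties.
\begin{enumerate}
\item[(a)] In each class, the number of non-record overflows is at most the number of completions.
\item[(b)] The sum of $Z^u$ over all phases of all classes, where $u$ is the scale of the phase, is at most $2Z\,\vol$.
\item[(c)] Suppose that a phase has ended by time $t$, and that the next phase has scale at most $v$. Then at time $t+Z^{v+3}$ the items of the former phase have load at most $Z^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that a phase of finite scale $u$ overflows. The estimates in $[Z^{u-6},Z^{u+1})$ form $7\log Z$ octaves. By~\eqref{eq:thin}, the kept items with such estimates have load at most $K-1$. So the kept items with estimates at least $Z^{u+1}$ have load more than $1$. Hence $V>Z^{u+1}$, and~\eqref{eq:scale} gives $u'\ge u+2$.

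From the second phase of the class onward, let $\phi=\max\{0,\bar u-u-1\}$, where $u$ is the current scale and $\bar u$ is the largest scale so far. Initially $\phi=0$. The scale never drops by more than $1$, so a completion increases $\phi$ by at most $1$. A private phase has $u=\bar u$, so $\phi=0$ after a timeout. Also $\phi=0$ after a record overflow. At a non-record overflow we have $u+2\le u'\le\bar u$, so $\phi$ is at least $1$ and decreases by at least $1$. Since $\phi\ge0$, and an overflow of the first phase is always a record, (a) follows.

(b) By~\eqref{eq:scale}, $Z^{u'}\le Z^{u}/Z+ZV$. The values $V$ add up to at most $\vol$, because $p_i\le d_i$. First phases contribute $0$ to the sum $\Sigma$ in question. Hence $\Sigma\le\Sigma/Z+Z\,\vol$, which gives (b).

(c) By~\eqref{eq:scale}, the phase has $V\le Z^v$. Its items therefore have volume at most $\eta Z^v\le Z^{v+1}$. Each of them that is present at time $t+Z^{v+3}$ has duration at least $Z^{v+3}$. So these items have total size at most $Z^{-2}$.
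\end{proof}

Because private phases arise only from records, the leases are sparse in $\mathbb Z^2$.

\begin{lemma}\label{lem:leases}
At most three leases are issued at any one point of $\mathbb Z^2$. The total length of all leases is at most $6Z^4\,\vol$.
\end{lemma}

\begin{proof}
Fix a class. Let $x_r$ and $y_r$ be the second coordinates of the two leases of its $r$-th private phase. The scale of a private phase exceeds all earlier scales, so $x_r<x_{r+1}$ and $x_r\le y_r\le x_{r+1}$. Hence any value occurs at most once among the $x_r$. It occurs at most twice among the $y_r$, since $y_r\le x_{r+1}<x_{r+2}\le y_{r+2}$. This proves the first statement.

The second coordinate of a lease is always the scale of a phase of its class. By Lemma~\ref{lem:phases}(b), the total length is thus at most $3Z^3\cdot2Z\,\vol$.
\end{proof}

We can now bound the active time.

\begin{lemma}\label{lem:cost}
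The cost of Algorithm~\ref{alg:main} is $O(\vol+K\,\spa)$.
\end{lemma}

\begin{proof}
The packers \Shared and \Mobile together cost $O(\vol+K\,\spa)$. The short items of a phase of scale $u$ have volume at most $2Z^2\cdot\eta Z^{u-6}\le2Z^{u-3}$. By Lemma~\ref{lem:phases}(b), all short items together have volume at most $4Z^{-2}\vol$. So \Short costs $O(\vol+\spa)$.

It remains to bound the cost of the private bins. Call a lease \emph{minor} if it is outlasted by some lease, issued at any time during the run. Consider a lease $f$ at $(c',v')$ and an integer $h\ge5$. By Lemma~\ref{lem:leases}, $f$ outlasts at most $3(2h+1)$ leases with second coordinate $v'-h$, and each is shorter than $f$ by a factor of $Z^h$. Summing over $f$ and $h$, the minor leases have total length at most
\begin{equation}\label{eq:minor}
6Z^4\,\vol\cdot\sum_{h\ge5}3(2h+1)Z^{-h}=O(\vol/Z).
\end{equation}

Now fix a time $t$. Every private phase with an open bin at time $t$ is undissolved. It also owns a lease that is running at time $t$: the first lease lasts at least until the phase ends, and the second lasts from then until its bins are emptied. Choose one running lease for each such phase.

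We claim that any two chosen leases that are not minor are at $\ell_\infty$-distance at most $4$. Suppose that the distance is at least $5$. If it is attained in the first coordinate, one lease outweighs the other. Both have been issued by time $t$, so one of the two phases is dissolved, a contradiction. If it is attained in the second coordinate, one lease outlasts the other, which is then minor. This proves the claim.

The chosen leases that are not minor therefore lie in a box of $5\times5$ points, and there are at most $75$ of them. Each private phase has at most $2K+3$ open bins, and no bin is open when no item is present. By~\eqref{eq:minor}, the private bins cost at most
\[
(2K+3)\big(75\,\spa+O(\vol/Z)\big)=O(K\,\spa+\vol),
\]
where we used $K=O(\log Z)$.
\end{proof}

Finally, we bound the migrations.

\begin{lemma}\label{lem:mig}
The migration cost of Algorithm~\ref{alg:main} is $O(K/Z)\,W$.
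\end{lemma}

\begin{proof}
Each item is inserted into each of the three packers at most once. So the moves inside \Shared and \Short cost $O(K/Z)W$. Every other migration is a move into \Mobile or a move inside it. It therefore suffices to show that the total weight inserted into \Mobile is $O(K/Z)W$.

Each private phase of class $c$ directly follows a phase that overflowed. That phase has size more than $K\ge1$, and hence weight at least $Z^c$. Writing $c(P)$ for the class of a phase $P$, we obtain
\begin{equation}\label{eq:private}
\sum_{P\text{ private}}Z^{c(P)}\le W .
\end{equation}
Items enter \Mobile in four ways.

\emph{A shared phase starts after a completion or a non-record overflow.} In class $c$, this moves weight at most $(K+1)Z^{c+1}$. By Lemma~\ref{lem:phases}(a), the number of these events in the class is at most twice the number of completions. Each completed phase has weight at least $Z^{c+2}$. So the total weight moved is at most $2(K+1)W/Z$.

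\emph{A shared phase starts after a timeout.} Let $P$ be the private phase that timed out, with class $c$, scale $u$ and starting time $t$. The items of class $c$ in \Shared come from one phase, which ended by time $t$. The successor of that phase is $P$ or precedes $P$, so its scale is at most $u$. The timeout occurs at time $t+Z^{u+3}$. By Lemma~\ref{lem:phases}(c), the moved items have size at most $Z^{-2}$, and hence weight at most $Z^{c-1}$. By~\eqref{eq:private}, the total is at most $W/Z$.

\emph{A second lease expires.} The lease was issued when its phase ended, and its second coordinate is at least the scale of the next phase. Again Lemma~\ref{lem:phases}(c) bounds the moved weight by $Z^{c-1}$, and the total is at most $W/Z$.

\emph{A private phase is dissolved.} All items of a phase of class $c$, including those that arrive after it is dissolved, have total weight at most $2Z^{c+3}$. We charge this amount to the outweighing lease. For each $h\ge5$, a lease of class $c'$ outweighs at most $3(2h+1)$ leases of class $c'-h$. So it is charged at most
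\[
\sum_{h\ge5}3(2h+1)\cdot2Z^{c'-h+3}=O(Z^{c'-2}).
\]
Each private phase owns two leases, so by~\eqref{eq:private} the total is $O(W/Z^2)$.

Adding the four contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $K\le1+7\log Z$, Lemma~\ref{lem:mig} bounds the migration cost by $\kappa W/\sqrt Z$ for an absolute constant $\kappa\ge1$. Let $Z$ be the smallest power of two that is at least $(\kappa/\alpha)^2$. Then $Z\ge\max\{4,\eta\}$ whenever $\eta\le1/\alpha$, the algorithm has budget $\alpha$, and $K=O(1+\theta\log(1/\alpha))$. The bound on the cost follows from Lemmas~\ref{lem:heavy} and~\ref{lem:cost}.
\end{proof}

\subsection{Completing the Tradeoff}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
If $\eta\ge1/\alpha$, use the packer of Lemma~\ref{lem:general} with $\beta=\alpha/104$ and $B=1$. It has budget $\alpha$, and by~\eqref{eq:opt} its cost is $O(\vol/\alpha+\log(1/\alpha)\,\spa)=O(\OPT/\alpha)$.

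Suppose that $\eta<1/\alpha$, and let $\Lambda=\log\min\{\mu,1/\alpha\}$. Then $\eta+\sqrt{\eta\Lambda}\le2/\alpha$, so it suffices to obtain ratio $O(\eta+\sqrt{\eta\Lambda})$. If $\mu\le1/\alpha$, the estimates lie in at most $\Lambda+1$ octaves, and we apply Lemma~\ref{lem:few}. Otherwise we apply Theorem~\ref{thm:main} with $\theta=\min\{1,\sqrt{\eta/\Lambda}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clair}]
For the upper bound, apply Theorem~\ref{thm:main} with $\eta=1$ and $\theta=1/\sqrt{\log(1/\alpha)}$. The lower bound is the case $\eta=1$ of Theorem~\ref{thm:tradeoff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nomig}]
The first statement is the case $\alpha=0$, $\eta=1$ of Theorem~\ref{thm:tradeoff}. For $n\ge8$, the lower bound in terms of $n$ is Lemma~\ref{lem:burst} with $g=1$ and $L=\lfloor\frac13\log n\rfloor$.

For the upper bound in terms of $n$, split the input into consecutive segments of $2^{4^r}$ items, for $r=0,1,\dots$. Pack segment $r$ in separate bins by Theorem~\ref{thm:clair}, with unit weights and $\alpha=2^{-4^r-1}$. The budget of a segment is less than one migration, so nothing is ever moved. Segment $r$ costs $O(2^r)\,\OPT$. If it is nonempty and $r\ge1$, then $n>2^{4^{r-1}}$, and so $2^r<2\sqrt{\log n}$. Summing the geometric series completes the proof.
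\end{proof}

\section{Known Durations and Migration Delays}\label{sec:delay}

We now prove Theorem~\ref{thm:delay}. An item that has been migrated $m$ times leaves at time $a_i+d_i+mC$. The estimates, as well as $\vol$, $\spa$ and $\OPT$, refer to the original durations. Throughout this section, $\Lambda=\log\min\{\mu,C\}$.

\subsection{Algorithm}

Mellou, Molinaro and Zhou~\cite{MMZ24} give a deterministic non-clairvoyant algorithm that is $O(\sqrt C)$-competitive when all durations are at least $1$. If $\eta\ge\sqrt C$, we run that algorithm.

If $\eta<\sqrt C$, we split the items in two sets. Those with $p_i<C$ are packed without migrations by Lemma~\ref{lem:few}. Those with $p_i\ge C$ are repacked periodically, an idea also taken from~\cite{MMZ24}. Cut time into blocks of length $2C$. At the start of each block, move all of these items that are present into new bins by \nextfit. Continue the same run of \nextfit with those that arrive during the block.

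\subsection{Analysis}

\begin{lemma}\label{lem:periodic}
The periodically repacked items cost at most $14\,\vol+7\,\spa$.
\end{lemma}

\begin{proof}
Consider such an item $i$, so that $d_i\ge C$. Its migrations are $2C$ apart. If it is still present for an $m$-th migration, then $2C(m-1)\le d_i+(m-1)C$, and so $mC\le d_i+C\le2d_i$. Hence it leaves by time $a_i+3d_i$, and all blocks that it meets lie in $[a_i-2d_i,a_i+5d_i]$.

A block that meets items of total size $x>0$ costs at most $2C(2x+1)$. The terms $2x$ contribute at most $2\sum_i7s_id_i\le14\,\vol$. The terms $+1$ contribute at most the length of the union of the intervals $[a_i-2d_i,a_i+5d_i]$. Let $[t,t+D)$ be a maximal interval in which some item of the original instance is present. The items that arrive in it have their enlarged intervals inside $[t-2D,t+5D]$. So the union has length at most $7\,\spa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
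The upper bound for $\eta\ge\sqrt C$ is the cited result. If $\eta<\sqrt C$, the estimates below $C$ lie in at most $\Lambda+1$ octaves. Lemmas~\ref{lem:few} and~\ref{lem:periodic} then give ratio $O(\eta+\sqrt{\eta\Lambda})$, which in this case is also $O(\sqrt C)$.

For the lower bound, first suppose that $\eta>\Lambda/10$. The claimed bound is then $O(\min\{\eta,\sqrt C\})$. It follows from Lemma~\ref{lem:poor} with $k=\lfloor\min\{\eta,\sqrt C\}\rfloor$, and it is trivial if $k<4$.

If $\eta\le\Lambda/10$, apply Lemma~\ref{lem:burst} with $g=\lfloor\eta\rfloor$ and $L=\lfloor\Lambda/10\rfloor$. A single migration keeps an item in the system for at least $C\ge2^{10L}\ge NH$ time, so it forces a cost of at least $NH$. The left-hand side of~\eqref{eq:burst} is therefore at most $\E\,\cost$. The competitive ratio is at least $k/30=\Omega(\sqrt{\eta\Lambda})$.
\end{proof}

\appendix

\section{Lower Bound for Poor Estimates}\label{app:poor}

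The instance below and its analysis are essentially those of~\cite{MMZ24}.

\begin{proof}[Proof of Lemma~\ref{lem:poor}]
At time $0$, release $k^2$ items of size $1/k$, weight $1$ and estimate $1$. Each is independently \emph{long} with probability $1/k$. A long item has duration $k$, and the others have duration $1$. The instance is valid because $k\le\eta\le\mu$. We have $\E\,\vol\le2k$ and $\spa\le k$, so $\E\,\OPT\le5k$ by~\eqref{eq:opt}.

Consider the packing just after all items have been placed. It is independent of the durations. Let $Y$ be the number of its bins that contain a long item. A bin with $x\le k$ items is counted with probability $1-(1-1/k)^x\ge x/(2k)$, so $\E\,Y\ge k/2$. Each of these bins stays open until time $k$, unless an item is migrated out of it.

If the algorithm has budget $\alpha\le1/(4k)$, it follows that $\E\,\cost\ge k(k/2-\alpha k^2)\ge k^2/4$.

If the migration delay is $C\ge k^2$, any migration forces a cost of at least $k^2$. Hence $\cost\ge k\min\{k,Y\}$. Let $X\ge Y$ be the number of long items, which has mean $k$ and variance at most $k$. Since $k\ge4$,
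\[
\E\min\{k,Y\}\ \ge\ \E\,Y-\E\max\{X-k,0\}\ =\ \E\,Y-\tfrac12\,\E|X-k|\ \ge\ \frac k2-\frac{\sqrt k}2\ \ge\ \frac k4 .
\]
So $\E\,\cost\ge k^2/4$ in this case too. In both cases the competitive ratio is at least $k/20$.
\end{proof}

\end{document}
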